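# Unclipped Adam has sub-Gaussian confidence under affine variance alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Lin proved that Adam's average squared gradient norm is $\mathrm{polylog}(T/\delta)/\sqrt T$ with probability $1-\delta$, when the noise obeys an almost sure affine bound. Under a second-moment bound alone, the best known rate is $\tilde O(1/\sqrt{\delta T})$, which is sharp for $\beta_2=1-1/T$. We show that a shorter second-moment memory removes this obstruction. Under affine variance alone, unmodified Adam attains $O(\sqrt{\log(e/\delta)/T})$, with no $\log T$ factor. Without knowledge of any problem constant it attains $O(\sqrt{\log(eT/\delta)/T})$. For polynomially small $\delta$ we prove a matching lower bound for Adam. We also prove a noise-adaptive bound for most iterates that allows a vanishing $\epsilon$.

## 1. Setting and previous results

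Adam, with both bias corrections, starts from $x_1\in\mathbb R^d$ and $m_0=v_0=0$. It iterates, coordinatewise,
$$m_t=\beta_1m_{t-1}+(1-\beta_1)g_t,\qquad v_t=\beta_2v_{t-1}+(1-\beta_2)g_t^2,$$
$$\hat m_t=\frac{m_t}{1-\beta_1^t},\qquad \hat v_t=\frac{v_t}{1-\beta_2^t},\qquad x_{t+1}=x_t-\eta\frac{\hat m_t}{\sqrt{\hat v_t}+\epsilon}.$$
Throughout, $0\le\beta_1\le\beta_2$ and $\alpha:=1-\beta_2\in(0,\frac12]$. Let $\mathbb E_t$ denote expectation given the history $\mathcal F_{t-1}$ before the $t$-th oracle call. Put
$$\mu_t=\nabla f(x_t),\qquad A_T=\frac1T\sum_{t=1}^T\|\mu_t\|^2,\qquad \rho=\sqrt{\beta_1},\qquad B=\frac1{1-\rho}.$$
The letter $K$ denotes constants that depend only on $B$, polynomially. We assume:

- **(A1)** $\nabla f$ is $L$-Lipschitz and $f^*=\inf f>-\infty$. Put $\Delta=f(x_1)-f^*$.
- **(A2)** $\mathbb E_tg_t=\mu_t$ and $\mathbb E_t\|g_t\|^2\le\sigma^2+\kappa\|\mu_t\|^2$, where $\kappa\ge1$.

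**Light tails.** Hong and Lin [1] assume $(g_{t,i}-\mu_{t,i})^2\le\sigma_{0,i}^2+\sigma_{1,i}^2\mu_{t,i}^2$ almost surely in every coordinate. This is much stronger than (A2). They take $\eta=C_0\sqrt\alpha$ and $\epsilon=\epsilon_0\sqrt\alpha$. For $\alpha=1/T$ their theorem gives $A_T=O(d^3\log^3(dT/\delta)/\sqrt T)$. They obtain a noise-adaptive rate only after removing a bias correction.

Their sequel [2] allows generalized smoothness and normwise noise, but needs an exponential moment. Li, Rakhlin and Jadbabaie [3] need bounded or sub-Gaussian noise and tuned parameters.

**Second moments only.** Bounds in expectation appear in [4] and [8]. The latter uses $\alpha\asymp T^{-1/2}$ with tuned $\beta_1,\eta,\epsilon$. The best high-probability bounds are due to Jin, Liang and Zou [5] and Jin et al. [6]. Theorem 4.1 of [6] allows generalized smoothness and noise growth, and gives
$$A_T=\tilde O\Big(\frac d{\sqrt{\delta T}}+\frac{d^2}T\Big).$$
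It concerns Adam without bias correction, with $\alpha=1/T$, fixed $v_0,\epsilon>0$, and a sufficiently small step constant. Proposition 4.1 of [6] shows that $\delta^{-1/2}$ is sharp for this $\alpha$. Chezhegov et al. [7] also prove inverse-power lower bounds in $\delta$, and they add clipping to avoid them.

To my knowledge, no $T^{-1/2}$ bound polylogarithmic in $1/\delta$ was known for unclipped Adam under (A2), even when $\kappa=1$.

## 2. New results

**Theorem 1.** Assume (A1) and (A2), and fix any $\epsilon,C_0>0$. There is a constant $C$, polynomial in $d,L,\Delta,\sigma,\kappa,B,\epsilon^{\pm1},C_0^{\pm1}$, with the following property. Let $\delta\in(0,1)$, $\alpha\ge T^{-1/2}$ and $\eta=C_0/(\alpha T)$. Put
$$\ell=\log(e/\delta)\ \text{ if }\alpha^2T\ge C,\qquad \ell=\log(eT/\delta)\ \text{ otherwise.}$$

(a) If $\alpha\ge\sqrt{\ell/T}$, then $A_T\le C\alpha$ with probability at least $1-\delta$.

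(b) If $\alpha<\sqrt{\ell/T}$, then $A_T\le C\ell^2/(\alpha^3T^2)$ with probability at least $1-\delta$, provided this bound is at most $1$.

Three choices of $\alpha$ illustrate the theorem. None uses a problem constant.

| $1-\beta_2$ | Bound on $A_T$ | Range |
|---|---|---|
| $\sqrt{\log(eT/\delta)/T}$ | $C\sqrt{\log(eT/\delta)/T}$ | all $\delta$ |
| $\sqrt{\log(e/\delta)/T}$ | $C\sqrt{\log(e/\delta)/T}$ | $\delta\le e^{-C}$ |
| $1/\sqrt T$ | $C\log^2(eT/\delta)/\sqrt T$ | whenever the bound is at most $1$ |

Taking $\alpha^2T=\max\{C,\log(e/\delta)\}$ gives $O(\sqrt{\log(e/\delta)/T})$ for all $\delta$.

**Corollary 2.** Let $f$ be $C^1$ and bounded below, and let $g_t$ be unbiased. Suppose that for each $F$ there is $\Gamma_F<\infty$ such that:

- on $\{f-f^*<F\}$, the gradient is bounded by $\Gamma_F$ and is locally $\Gamma_F$-Lipschitz;
- $\mathbb E_t\|g_t\|^2\le\Gamma_F^2$ whenever $x_t$ lies in this set.

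Then the conclusions of Theorem 1 hold for every $C_0\le c$, with $c>0$ and $C$ independent of $T$ and $\delta$.

This covers the whole problem class of [6], since gradients in that class are bounded on sublevel sets [6, Lemma 5.1].

The next theorem depends on $1/\epsilon$ only logarithmically.

**Theorem 3.** Assume (A1) and (A2). Let $\eta,\epsilon>0$ and $\delta,\theta\in(0,1)$. Put $\zeta=\eta/\sqrt\alpha$, $G_0=\|\mu_1\|+LB\sqrt d\,\zeta T$, and
$$\Lambda=\alpha T+\log\Big[\frac{8T}\delta\Big(1+\frac{\sigma^2+\kappa G_0^2}{\epsilon^2}\Big)\Big],\quad F=\Delta+\zeta d\Lambda(\sigma+\epsilon)+\kappa L(\zeta d\Lambda)^2,\quad r=\frac F{\eta T}.$$
With probability at least $1-\delta$, both of the following hold.

(a) $\max_{t\le T}\|\mu_t\|^2\le KLF$.

(b) If $\alpha T\ge(6/\theta)\log(8T/\delta)$, then some set $I$ of at least $(1-\theta)T$ times satisfies
$$\frac1T\sum_{t\in I}\|\mu_t\|^2\le Kr\Big(\frac\sigma{\sqrt\theta}+\frac{\kappa r}\theta+\epsilon\Big).$$

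For example, fix $\theta$ and put $\ell=\log(8T/\delta)$. Take $\alpha=6\ell/(\theta T)$, $\eta=1/(d\sqrt{\ell T})$ and $\epsilon=\epsilon_0/\sqrt T$. The bound in (b) becomes
$$O\big(\sigma d\sqrt{\ell/T}+d^2\ell/T\big).$$
This rate is noise-adaptive, and both bias corrections are kept.

**Theorem 4.** Let $\eta>0$, $\epsilon\in(0,1]$ and $\bar\epsilon=\max\{\epsilon,\sqrt\alpha\}$. Each statement below holds for some convex problem satisfying (A1) and (A2) with $d\le2$, $L,\Delta\le1$, $\sigma^2\le2$ and $\kappa=1$.

(a) If $\delta\le(3T)^{-6}$, then $A_T\ge\min\{1,\log(1/\delta)/(4\alpha T)\}$ with probability at least $\delta$.

(b) $A_T\ge\alpha/\big(K\bar\epsilon\log(e/\bar\epsilon)\big)$ with probability at least $1/2$.

Fix $\beta_1$, and let $\delta\le(3T)^{-6}$ with $\log(1/\delta)=o(T)$. Since $\bar\epsilon\log(e/\bar\epsilon)\le1$, Theorem 4 has three consequences.

- No choice of $\eta$, $\alpha$ and $\epsilon\le1$ beats the order $\sqrt{\log(1/\delta)/T}$. So Theorem 1 is optimal in this range.
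- Attaining that order forces $\alpha\asymp\sqrt{\log(1/\delta)/T}$, and forces $\epsilon$ to stay bounded below.
- If $\epsilon\le\sqrt\alpha$, as in the scaling of [1], the full average cannot beat $T^{-1/3}/\log(eT)$. To see this, use (a) for $\alpha\le T^{-2/3}$ and (b) otherwise. So discarding iterates in Theorem 3 is necessary.

I have not optimized the dependence of $C$ on $d$ or $\epsilon$. Optimality is claimed only for Adam with constant parameters in the range just stated.

**Method and credit.** Adam's denominator already limits the size of each step. The remaining difficulty is that one large sample inflates $v_t$ and stalls the algorithm. The analysis in [6] bounds $\max_tv_t$, which costs a power of $1/\delta$. We instead bound the time that $v_t$ spends at large values. We then show that the gradient cannot concentrate on those times.

Proxy denominators and logarithmic telescoping come from [9, 10]. Auxiliary momentum sequences and localization of the gradient are used in [1, 3, 5, 6].

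## 3. Tools

Fix a deterministic $G\ge\|\mu_1\|$. Let $\tau$ be the largest $n\le T$ such that $\|\mu_1\|,\dots,\|\mu_n\|\le G$. Then $\{t\le\tau\}\in\mathcal F_{t-1}$. Put
$$M=\sqrt{\sigma^2+\kappa G^2}+\epsilon.$$

We use two standard consequences of Ville's maximal inequality for nonnegative supermartingales. Each holds for a fixed $j\ge0$ with probability at least $1-e^{-k}$, simultaneously for all $n$ with $j\le n\le\tau$. Sums run over $j<t\le n$.

**(P1)** Let $Z_t\ge1$ be adapted and $\xi_t$ predictable. Suppose $\mathbb E_tZ_t\le(1-\xi_t)Z_{t-1}$ for $j<t\le\tau$, and $\mathbb E[Z_j;j\le\tau]\le\bar Z$. Then $\sum\xi_t\le k+\log\bar Z$.

Here the supermartingale is $1_{\{j\le\tau\}}Z_n\exp(\sum\xi_t)$, stopped at $\tau$.

**(P2)** Let $X_t$ be adapted with $|X_t|\le U$ for $t\le\tau$, and let $0<\vartheta\le1/(2U)$. Then
$$\sum(X_t-\mathbb E_tX_t)\le\vartheta\sum\mathbb E_tX_t^2+k/\vartheta.$$

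This form of Freedman's inequality follows from $e^y\le1+y+y^2$ for $|y|\le1$. If $X_t\ge0$, applying it to $X_t$ or $-X_t$ bounds either of $\sum X_t$ and $\sum\mathbb E_tX_t$ by twice the other plus $4Uk$.

### 3.1 Normalized dynamics

Put $\alpha_t=\alpha/(1-\beta_2^t)$, $\gamma_t=(1-\beta_1)/(1-\beta_1^t)$ and $\hat m_0=\hat v_0=0$. Then
$$\hat v_t=(1-\alpha_t)\hat v_{t-1}+\alpha_tg_t^2,\qquad \hat m_t=(1-\gamma_t)\hat m_{t-1}+\gamma_tg_t.$$
The sequence $\alpha_t$ is nonincreasing, and
$$\max\{\alpha,1/t\}\le\alpha_t\le\alpha+1/t,\qquad \max\{\alpha_t,1-\beta_1\}\le\gamma_t\le1.$$
Let $J=\lceil1/\alpha\rceil\le2/\alpha$. For $t\ge J$ we have $\alpha_t\le2\alpha$ and $\hat v_t\le2v_t$.

Define, coordinatewise,
$$b_t=\sqrt{\hat v_t}+\epsilon,\quad z_t=\frac{g_t}{b_t},\quad u_t=\frac{\hat m_t}{b_t},\quad c_t=\sqrt{1-\alpha_t}\,b_{t-1},\quad \omega_t=1-\frac{c_t}{b_t}.$$
Subadditivity of the square root gives
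$$0\le b_t-c_t\le\sqrt{\alpha_t}\,(|g_t|+\epsilon).\tag{1}$$
Set $\rho_1=0$, and $\rho_t=(1-\gamma_t)/\sqrt{1-\alpha_t}\le\rho$ for $t\ge2$. Then
$$u_t=\rho_t(1-\omega_t)u_{t-1}+\gamma_tz_t,$$
so $|u_t|\le\rho|u_{t-1}|+|z_t|$. It follows that
$$|z_t|\le\alpha_t^{-1/2},\qquad |u_{t-1}|,|u_t|\le B\alpha_t^{-1/2},\qquad \|u_t\|^2\le\rho\|u_{t-1}\|^2+B\|z_t\|^2.\tag{2}$$
Suppose positive weights satisfy $\pi_t\le(1+\frac1{2B})\pi_{t-1}$. Since $\rho(1+\frac1{2B})\le1-\frac1{2B}$, summing the last inequality in (2) gives
$$\sum_{t\le n}\pi_t\big(\|u_{t-1}\|^2+\|u_t\|^2\big)\le5B^2\sum_{t\le n}\pi_t\|z_t\|^2.\tag{3}$$

Let $P_t=1+\rho_{t+1}+\rho_{t+1}\rho_{t+2}+\cdots\in[1,B]$, and put $y_t=x_t-\eta\rho_tP_tu_{t-1}$. Since $P_t=1+\rho_{t+1}P_{t+1}$,
$$y_1=x_1,\qquad y_{t+1}=y_t-\eta D_t,\qquad D_t:=P_t(\gamma_tz_t-\rho_t\omega_tu_{t-1}).$$

Finally, define the predictable vectors
$$s_t=\sqrt{\mathbb E_tg_t^2}+\epsilon,\qquad a_t=c_t+\sqrt{\alpha_t}\,s_t,\qquad q_t=\sqrt{\mathbb E_tz_t^2+u_{t-1}^2},$$
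and the scalars
$$W_t=\sum_i\frac{\mu_{t,i}^2}{a_{t,i}},\qquad R_t=\sum_i\frac{\alpha_ts_{t,i}^2q_{t,i}^2}{a_{t,i}},\qquad V_t=\sum_iv_{t,i}.$$
We have $a_{t,i}\ge\epsilon$ always, and $s_{t,i}\le M$ for $t\le\tau$. Bounding $a_t$ from above gives
$$\|\mu_t\|^2\le\big(\sqrt{2V_{t-1}}+\epsilon+\sqrt{2\alpha}\,M\big)W_t\qquad(J<t\le\tau).\tag{4}$$

**Lemma 5.** Coordinatewise,
$$\Big|\mathbb E_tD_t-P_t\gamma_t\frac{\mu_t}{a_t}\Big|\le3B\frac{\sqrt{\alpha_t}\,s_tq_t}{a_t},\qquad |D_t|\le\frac{2B^2}{\sqrt\alpha},\qquad \sqrt{\mathbb E_tD_t^2}\le4B^2\frac{s_t}{a_t}.$$

*Proof.* Drop the indices, and write $|X|_2=(\mathbb E_tX^2)^{1/2}$. Put $p=\sqrt{\alpha_t}\,s$, so that $a=c+p$.

By (1), $|b-c|_2\le p$. Also $\min\{1,p/c\}\le2p/a$. Hence
$$|\omega|_2\le2p/a,\qquad |z|_2\le\min\{\alpha_t^{-1/2},s/c\}\le2s/a.$$
Together with (2), these give the last two claims.

Next, $a-b=p-(b-c)$ is a difference of nonnegative terms, so $|a-b|_2\le\sqrt2p$. By unbiasedness and Cauchy–Schwarz,
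$$|\mathbb E_tz-\mu/a|=|\mathbb E_t[z(a-b)]|/a\le\sqrt2\,|z|_2\,p/a.$$
The error in the first claim is therefore at most $B(p/a)(\sqrt2|z|_2+2|u_{t-1}|)\le3Bpq/a$. ∎

### 3.2 Descent and occupation time

**Lemma 6.** With probability at least $1-e^{-k}$, for all $n\le\tau$,
$$f(x_{n+1})-f^*+\eta\sum_{t\le n}W_t\le K\Big(\Delta+L\eta^2\sum_{t\le n}\|z_t\|^2+\eta\sum_{t\le n}R_t+\frac{\eta dMk}{\sqrt\alpha}\Big).$$

*Proof.* Let $X_t=\langle\mu_t,D_t\rangle$. Since $P_t\gamma_t\ge1/B$, Lemma 5 gives
$$\mathbb E_tX_t\ge W_t/B-3B\sqrt{W_tR_t}\ge W_t/(2B)-KR_t.$$
For $t\le\tau$, it also gives $|X_t|\le2B^2dM/\sqrt\alpha$ and
$$\mathbb E_tX_t^2\le W_t\sum_ia_{t,i}\,\mathbb E_tD_{t,i}^2\le8B^4dM\,W_t/\sqrt\alpha.$$
Apply (P2) to $-X_t$ with $\vartheta=\sqrt\alpha/(32B^5dM)$. This yields
$$\sum_{t\le n}X_t\ge\frac1{4B}\sum_{t\le n}W_t-K\sum_{t\le n}R_t-\frac{KdMk}{\sqrt\alpha}.$$

We have $\|y_t-x_t\|\le\eta B\|u_{t-1}\|$ and $\|D_t\|\le B(\|z_t\|+\|u_{t-1}\|)$. So smoothness gives
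$$f(y_{t+1})\le f(y_t)-\eta X_t+KL\eta^2\big(\|z_t\|^2+\|u_{t-1}\|^2\big).$$
Sum over $t\le n$. The inequality $\|\nabla f\|^2\le2L(f-f^*)$ implies
$$f(x_{n+1})-f^*\le2\big(f(y_{n+1})-f^*\big)+L\eta^2B^2\|u_n\|^2.$$
Now (3) with $\pi_t=1$ completes the proof. ∎

**Lemma 7.** Fix $j\ge0$ and $\lambda>0$. With probability at least $1-e^{-k}$, for all $n$ with $j\le n\le\tau$,
$$\#\{t\in(j,n]:V_{t-1}>\lambda\}\le2\sum_{t=j+1}^n\frac{\sigma^2+\kappa\|\mu_t\|^2}{\lambda+V_{t-1}}+\frac2\alpha\Big(k+\log\big(1+M^2/\lambda\big)\Big).$$

*Proof.* We have $V_t=(1-\alpha)V_{t-1}+\alpha\|g_t\|^2$. Since $\mathbb E[\|g_t\|^2;t\le\tau]\le M^2$ for every $t$, we get $\mathbb E[V_j;j\le\tau]\le M^2$. Apply (P1) with
$$Z_t=1+\frac{V_t}\lambda,\qquad \xi_t=\alpha\,\frac{V_{t-1}-\mathbb E_t\|g_t\|^2}{\lambda+V_{t-1}}.$$
Finish by using $V/(\lambda+V)\ge\frac12$ for $V>\lambda$. ∎

## 4. Proof of Theorem 1

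In this section, $C$ denotes constants of the kind allowed in the theorem that do not depend on $G$. Constants $C_G$ may also depend polynomially on $G$. We fix $G$ in Step 3.

Put $\nu=\max\{1,\ell/(\alpha^2T)\}$ and $r=\alpha\nu^2$. Both parts of the theorem claim that $A_T\le Cr$. The definitions give
$$\eta\alpha T=C_0,\qquad \eta\le C_0\alpha,\qquad \ell/\alpha\le rT,\qquad \eta\ell/\alpha\le C_0\nu,\qquad \eta\ell/\sqrt\alpha\le C_0\sqrt r.\tag{5}$$
Until the end of Step 3, assume $r\le r_0$ for a small constant $r_0\le1$. Take $k=\ell+\log(8d)\le C\ell$, and write $S=\sum_{t\le\tau}\|\mu_t\|^2$.

### Step 1: the weighted gradient sum

Let $w_t=1+\|\mu_t\|^2$. Then $s_{t,i}^2\le Cw_t$ and $\mathbb E_t\|z_t\|^2\le Cw_t$.

By (2) and (5), $\|\mu_t-\mu_{t-1}\|\le C\sqrt r$. Hence $w_t\le(1+C\sqrt r)^2w_{t-1}$, and for small $r_0$ we may use (3) with $\pi_t=\alpha_tw_t$.

For $t\le\tau$, the variable $\alpha_tw_t\|z_t\|^2$ lies in $[0,d(1+G^2)]$. Applying (P2) to it, together with (3), gives
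$$Y:=\sum_{t\le\tau}\alpha_tw_t\big(\|z_t\|^2+\|q_t\|^2\big)\le C\sum_{t\le\tau}\alpha_tw_t^2+C_G\ell.$$
Now use $w_t^2\le1+C_G\|\mu_t\|^2$, $\alpha_t\le\alpha+1/t$, and $\sum_{t\le T}1/t\le4T^{1/4}\le4\alpha^{3/2}T$. With (5), these give
$$Y\le\alpha T\big[C+C_G(S/T+\sqrt r)\big].$$

Moreover, $R_t\le C\alpha_tw_t\|q_t\|^2$ and $\eta^2\le C_0\eta\alpha_tw_t$. Lemma 6 therefore gives, for all $n\le\tau$,
$$f(x_{n+1})-f^*+\eta\sum_{t\le n}W_t\le K\Delta+C_0\big[C+C_G(S/T+\sqrt r)\big].\tag{6}$$
No constant so far involves $1/C_0$. The failure probability so far is at most $\delta/4$.

Since $S\le G^2T$, we also obtain
$$\sum_{t\le\tau}\big(W_t+\alpha_t\|q_t\|^2+\alpha\big)\le C_G\,\alpha T.\tag{7}$$

### Step 2: removing the weights

We show that, outside a further event of probability at most $\delta/4$,
$$S\le C_G\,rT.\tag{8}$$
For $t\le\tau$, Lemma 5, (2) and $a_{t,i}\ge\epsilon$ give
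$$\|\mathbb E_tD_t\|^2\le C_G\big(W_t+\alpha_t\|q_t\|^2\big),\qquad \mathbb E_t\|D_t\|^2\le C_G,\qquad \|D_t\|+\|u_{t-1}\|\le C/\sqrt\alpha.\tag{9}$$

**Case A: $\ell=\log(eT/\delta)$.** Let $N=\lceil16k/\alpha\rceil$. Consider the deterministic blocks $I=(j,j+N]$, where $j$ is a multiple of $N$.

In each block, apply Lemma 7 with $\lambda=8M^2$. Also apply (P2) to each $\pm D_{t,i}$ with $\vartheta=\sqrt\alpha/(4B^2)$. The total failure probability is at most $T(2d+1)e^{-k}\le\delta/4$.

Fix a block $I\subset[1,\tau]$. At most $N/4+4k/\alpha\le N/2$ of its times have $V_{t-1}>\lambda$, and at most $N/8$ have $t\le J$. Call the remaining times *good*. There are at least $N/4$ good times, and by (4) each satisfies $\|\mu_t\|^2\le6MW_t$.

All partial sums of $D_t-\mathbb E_tD_t$ within $I$ have norm at most
$$C_G\big(\sqrt\alpha N+k/\sqrt\alpha\big)\le C_G\sqrt\alpha N.$$
Also $\|x_t-y_t\|\le C\eta/\sqrt\alpha\le C\eta\sqrt\alpha N$. By smoothness, (9) and Cauchy–Schwarz, all $t,t'\in I$ therefore satisfy
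$$\|\mu_t-\mu_{t'}\|^2\le C_G\,\eta^2N\sum_{n\in I}\big(W_n+\alpha_n\|q_n\|^2+\alpha\big).$$

Average the inequality $\|\mu_t\|^2\le2\|\mu_{t'}\|^2+2\|\mu_t-\mu_{t'}\|^2$ over good $t'$, and sum over $t\in I$. Since $\eta N\le C\nu$ by (5),
$$\sum_{t\in I}\|\mu_t\|^2\le C_G\,\nu^2\sum_{t\in I}\big(W_t+\alpha_t\|q_t\|^2+\alpha\big).$$
Sum over the blocks and use (7). The last, incomplete block contributes at most $NG^2\le C_GrT$. This proves (8).

**Case B: $\ell=\log(e/\delta)$ and $\alpha^2T$ is large.** Here $\eta/\alpha=C_0/(\alpha^2T)$. By enlarging the constant in the theorem, we may assume $\eta\le\alpha/C_G$ for any of the finitely many constants $C_G\ge1$ below.

We replace the union bound by a single supermartingale. It uses a Moreau envelope of the squared gradient norm:
$$h(y)=\min_p\big\{\|\nabla f(p)\|^2+L^2\|y-p\|^2\big\}.$$
Smoothness gives $\frac12\|\nabla f(y)\|^2\le h(y)\le\|\nabla f(y)\|^2$. Let $X$ be a square-integrable random vector. Using a minimizer for $y$ as a candidate for $y+X$ shows that
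$$\mathbb Eh(y+X)\le h(y)+2L\sqrt{h(y)}\,\|\mathbb EX\|+L^2\,\mathbb E\|X\|^2.\tag{10}$$

Since $\eta\le\alpha$, both $y_t$ and $y_{t+1}$ lie within $C\sqrt\alpha$ of $x_t$. Hence the three quantities
$$h(y_t)+\alpha,\qquad h(y_{t+1})+\alpha,\qquad \|\mu_t\|^2+\alpha$$
are within a factor $C$ of one another.

Let $J<t\le\tau$. Then $\alpha_t\le2\alpha$, $W_t\le\|\mu_t\|^2/\epsilon$ and $\|q_t\|^2\le C_G+\|u_{t-1}\|^2$. So (9) and (10) give, for some $C_1=C_G$,
$$\mathbb E_th(y_{t+1})\le h(y_t)+C_1\eta\big(h(y_t)+\alpha+\alpha\|u_{t-1}\|^2\big).$$
Define
$$H_t=h(y_{t+1})+\alpha+BC_1\eta\alpha\|u_t\|^2.$$
By (2), $\mathbb E_t\|u_t\|^2\le(1-1/B)\|u_{t-1}\|^2+C_G$. This contraction cancels the term $C_1\eta\alpha\|u_{t-1}\|^2$ above, so
$$\mathbb E_tH_t\le(1+C_G\eta)H_{t-1}\le(1+\alpha/2)H_{t-1}.$$

The last term of $H_t$ is at most $B^3C_1d\eta\le\alpha$. Thus $H_{t-1}$ and $H_t$ are both within a factor $C$ of $\|\mu_t\|^2+\alpha$, pathwise. It follows that, for some constant $\lambda=C_G\ge1$,
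$$\begin{aligned}\mathbb E_t[H_tV_t]&=(1-\alpha)V_{t-1}\,\mathbb E_tH_t+\alpha\,\mathbb E_t\big[H_t\|g_t\|^2\big]\\&\le H_{t-1}V_{t-1}-\tfrac\alpha2H_{t-1}(V_{t-1}-\lambda).\end{aligned}$$
Apply (P1) to $Z_t=1+H_tV_t$ with $j=J$, noting that $\mathbb E[Z_J;J\le\tau]\le C_G$. We obtain
$$\sum_{J<t\le\tau}\frac{H_{t-1}(V_{t-1}-\lambda)}{1+H_{t-1}V_{t-1}}\le\frac{C_G\,\ell}\alpha.$$

If $V_{t-1}\ge2\lambda$, the summand is at least $H_{t-1}/C_G$, because $H_{t-1}\le C_G$. Otherwise the summand is at least $-\lambda H_{t-1}$, and (4) gives $H_{t-1}\le C_G(W_t+\alpha)$. Therefore
$$S\le JG^2+C\sum_{J<t\le\tau}H_{t-1}\le C_G\Big(\frac\ell\alpha+\sum_{t\le\tau}(W_t+\alpha)\Big).$$
By (5) and (7), this proves (8).

### Step 3: the stopping time is never reached

Substitute (8) into (6). This gives
$$\|\mu_{\tau+1}\|^2\le2L\big(f(x_{\tau+1})-f^*\big)\le C_2+C_G\sqrt r,$$
where $C_2\ge2L\Delta$ is deterministic and independent of $G$.

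Fix $G^2=C_2+1$, and then take $r_0$ small enough that $C_G\sqrt{r_0}\le1$. Then $\|\mu_{\tau+1}\|\le G$, which forces $\tau=T$. Now (8) gives $A_T\le Cr$. The total failure probability is at most $\delta/2$.

Part (b) follows once $C\ge1/r_0$. For part (a), it remains to treat $r=\alpha>r_0$. In that case (2) gives the deterministic bound
$$\|x_t-x_1\|\le T\eta B\sqrt{d/\alpha}\le C_0B\sqrt d\,r_0^{-3/2}.\tag{11}$$
Hence $A_T\le C\le(C/r_0)\alpha$. All constants, including $1/r_0$, are polynomially bounded. ∎

### Proof of Corollary 2

Let $F=K\Delta+2$, with $K\ge2$ as in (6). Define $\psi$ by $\psi(0)=0$ and $\psi'(s)=\min\{1,(F+1-s)_+\}$. Put $\tilde f=\psi(f-f^*)$ and $\Gamma=\Gamma_{F+2}$. The gradient of $\tilde f$ is bounded by $\Gamma$ and is globally $(\Gamma+\Gamma^2)$-Lipschitz.

Run Adam on $\tilde f$, using the original samples until the first exit from $\{f-f^*<F\}$ and exact gradients afterwards. This run satisfies (A1) and (A2). So the bounds of Theorem 1 hold for it outside an event of probability at most $\delta/2$.

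Now apply Step 1 to this run with $G=\Gamma$, so that $\tau=T$. For $C_0\le1$, the constants and the threshold on $r$ in that step do not depend on $C_0$. Use (6) below that threshold, and the calculation in (11) when $r=\alpha$ exceeds it. Outside a further event of probability at most $\delta/4$, we get
$$\max_{t\le T}\tilde f(x_t)\le K\Delta+C\cdot C_0.$$
For small $C_0$ this is less than $F$. No exit occurs, so the two runs coincide. ∎

## 5. Proof of Theorem 3

Take $k=\log(4/\delta)$. We use four events, each failing with probability at most $\delta/4$.

**Part (a).** By (2), $\|\mu_t\|\le G_0$ deterministically. Markov's inequality gives
$$\sum_{t\le T}\|g_t\|^2\le4T(\sigma^2+\kappa G_0^2)/\delta.$$

Fix a coordinate and put $Q_t=v_t+(1-\beta_2^t)\epsilon^2$. Then $Q_t=\beta_2Q_{t-1}+\alpha(g_t^2+\epsilon^2)$. For $t\ge2$,
$$\alpha_tz_t^2\le\frac{\alpha g_t^2}{Q_t}\le1-\frac{\beta_2Q_{t-1}}{Q_t}\le\log\frac{Q_t}{Q_{t-1}}+2\alpha.$$
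Also $\alpha_1z_1^2\le1$ and $Q_T/Q_1\le T+\sum_tg_t^2/\epsilon^2$. Summing over time and coordinates gives $\sum_{t\le T}\alpha_t\|z_t\|^2\le Kd\Lambda$.

Apply (P2) to $\alpha_t\|z_t\|^2\in[0,d]$, and (3) with $\pi_t=\alpha_t$. These give $\sum_{t\le\tau}\alpha_t\|q_t\|^2\le Kd\Lambda$.

Since $a_t\ge\sqrt{\alpha_t}\,s_t$, we have $R_t\le M\alpha_t\|q_t\|^2/\sqrt\alpha$ for $t\le\tau$. Lemma 6 and $M\le\sigma+\epsilon+\sqrt\kappa\,G$ now yield
$$f(x_{\tau+1})-f^*+\eta\sum_{t\le\tau}W_t\le K\big(\Delta+L\zeta^2d\Lambda+\zeta d\Lambda M\big)\le K_1\big(F+G\sqrt{F/L}\big).$$

Choose $G^2=K_2LF$, with $K_2\ge2$ and $K_2\ge2K_1(1+\sqrt{K_2})$. Then $\|\mu_{\tau+1}\|\le G$, so $\tau=T$. This proves (a).

With this $G$ we have $M\le KF/(\zeta d\Lambda)$. Since $\Lambda\ge\alpha T$, we also obtain
$$\sum_{t\le T}W_t\le KrT,\qquad \sqrt\alpha\,M\le Kr.\tag{12}$$

**Part (b).** Let $\sqrt\lambda=K_3(\sigma/\sqrt\theta+\kappa r/\theta+\epsilon)$ with $K_3\ge1$. By (4) and (12),
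$$\|\mu_t\|^2\le K\sqrt{\lambda+V_{t-1}}\;W_t\qquad(t>J),\tag{13}$$
where $K$ does not depend on $K_3$. For large $K_3$, we therefore have $M^2/\lambda\le1/\alpha\le T$ and
$$\sum_{t>J}\frac{\sigma^2+\kappa\|\mu_t\|^2}{\lambda+V_{t-1}}\le\frac{T\sigma^2}\lambda+\frac{K\kappa rT}{\sqrt\lambda}\le\frac{\theta T}4.$$

Let $I=\{t\in(J,T]:V_{t-1}\le\lambda\}$. By Lemma 7 with $j=J$, the number of times outside $I$ is at most
$$J+\frac{\theta T}2+\frac2\alpha\log\frac{8T}\delta\le\frac{\theta T}2+\frac3\alpha\log\frac{8T}\delta\le\theta T.$$
Finally, (12) and (13) give $\sum_{t\in I}\|\mu_t\|^2\le K\sqrt\lambda\,rT$. ∎

**Remark.** Under the almost sure noise assumption of [1], we have $a_{t,i}\le KM$ at all times. Then (12) gives $A_T\le KrM$. This recovers the rate in the main theorem of [1] for $\beta_2\ge1/2$.

## 6. Proof of Theorem 4

Part (a) adapts the single-spike idea of [6, 7]. Part (b) uses an oracle that usually has the wrong sign, as in [11]. Letting one such coordinate cancel the progress of others also appears in [8].

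Let $\varphi'(s)=\min\{1,(1+s)_+\}$ with $\inf\varphi=0$. Both examples start at $x_1=0$, so $\Delta=1/2$.

**Part (a).** Take $f=\varphi$ and $Q=(2\delta)^{-1/2}-1\ge\frac12\delta^{-1/2}$. At $x=0$, the noise equals $\pm(Q+1)$ with probability $\delta$ each, and is zero otherwise. At all other points the gradient is exact. The variance is at most $1$.

With probability $\delta$ we have $g_1=-Q$, and then $x_2=\eta Q/(Q+\epsilon)\ge\eta/2$. Let
$$n=\min\big\{T,\,1+\lfloor\log(1/\delta)/(4\alpha)\rfloor\big\}.$$
Suppose $2\le t<n$ and $x_2,\dots,x_t>0$. Then $\hat m_t\le1$ and $\hat v_t\ge\beta_2^{t-1}Q^2/T$. Therefore
$$x_t-x_{t+1}\le\frac{\eta\sqrt T\,e^{\alpha(t-1)}}Q\le2\eta\sqrt T\,\delta^{1/4}<\frac\eta{2T}.$$
By induction, $x_t>0$ for $2\le t\le n$. So $\mu_t=1$ for all $t\le n$, and $A_T\ge n/T$.

**Part (b).** Set
$$p=\frac{\alpha}{(2560B)^2\log(e/\bar\epsilon)},\qquad k_1=\frac{\sqrt p}2,\qquad k_2^2=\frac{k_1^2}{640B\bar\epsilon}.$$
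It suffices to show that $A_T\ge k_2^2/4$ with probability at least $1/2$. If $T<4/k_2^2$, the example in (a) always has $A_T\ge1/T>k_2^2/4$. So assume $T\ge4/k_2^2$.

Take $f(x)=\varphi(k_1x^{(1)}+k_2x^{(2)})$, and let $\phi_t\in[0,1]$ be the value of $\varphi'$ at time $t$. With independent Bernoulli$(p)$ variables $\chi_t$, let
$$g_t^{(1)}=-k_1+\Xi_t,\qquad \Xi_t=k_1(1+\phi_t)\chi_t/p.$$
Let $g_t^{(2)}\in\{\pm1\}$ have conditional mean $k_2\phi_t$. Both coordinates are unbiased and have variance at most $1$. Fix $n\ge k_2^{-2}$.

*Upward motion in coordinate 1.* We have $(g_t^{(1)})^2\le k_1^2+\chi_t/p$. Let $n_0=\lceil2\log(1/\bar\epsilon)/\alpha\rceil$.

At a given time $t$, one of the last $n_0$ variables $\chi_j$ is nonzero with probability at most $pn_0\le1/64$. The older samples have total weight at most $\beta_2^{n_0}\le\bar\epsilon^2$ in $\hat v_t$. So their terms $\chi_j/p$ contribute more than $64\bar\epsilon^2$ with probability at most $1/64$.

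Thus $b_t^{(1)}\le10\bar\epsilon$ with probability at least $31/32$. By Markov's inequality, with probability at least $15/16$ this holds for at least half the times $t\le n$. In that case
$$\sum_{t\le n}\frac{k_1}{b_t^{(1)}}\ge\frac{k_1n}{20\bar\epsilon}.$$

*Downward motion in coordinate 1.* We have $\hat m_t^{(1)}\le-k_1+\sum_{j\le t}\beta_1^{t-j}\Xi_j$. For each $j\le t$, we also have $b_t^{(1)}\ge\sqrt\alpha\,\beta_2^{(t-j)/2}\,\Xi_j/2$.

Since $\beta_1/\sqrt{\beta_2}\le\rho$, each nonzero $\chi_j$ contributes at most $2B/\sqrt\alpha$ to $\sum_tu_t^{(1)}$. With probability at least $15/16$, there are at most $16pn$ such indices $j\le n$. Their total contribution is then at most $32Bpn/\sqrt\alpha\le k_1n/40$. On both events,
$$k_1x_{n+1}^{(1)}\ge\frac{\eta k_1^2n}{40\bar\epsilon}.$$

*Coordinate 2.* Here $\hat v_t^{(2)}=1$ for all $t$. So $-x_{n+1}^{(2)}/\eta$ is a linear combination of the $g_j^{(2)}$ with deterministic coefficients in $[0,B]$. Separating the conditional means from the martingale part gives
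$$\mathbb E|x_{n+1}^{(2)}|\le\eta B(k_2n+\sqrt n)\le2\eta Bk_2n.$$
Hence, with probability at least $7/8$,
$$k_2|x_{n+1}^{(2)}|\le16\eta Bk_2^2n=\frac{\eta k_1^2n}{40\bar\epsilon}.$$

*Conclusion.* All three events hold with probability at least $3/4$. On their intersection $\phi_{n+1}=1$, so $\|\mu_{n+1}\|^2\ge k_2^2$. This applies to every time $n+1>T/2$. By Markov's inequality, with probability at least $1/2$ it holds at half or more of those times. Hence $A_T\ge k_2^2/4$. ∎
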